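\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ord}{{\mathrm{ord}}}
\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\meas}{{\mathrm{meas}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cI}{{\mathcal{I}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\be}{{\mathbf{e}}}

\begin{document}

\title{The order of the minimum distance of cyclic and negacyclic BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A BCH code of designed distance $\delta$ has minimum distance $d\ge\delta$. For narrow-sense primitive codes, this bound has long been known to be correct up to a constant factor. Wang, Sun and Ding asked for the true minimum distance of the negacyclic BCH codes of length $(q^m\pm1)/2$. We determine its order of magnitude at every fixed rate. We do so for all cyclic, negacyclic and constacyclic BCH codes, narrow-sense or not, of length $n=(q^m\pm1)/N$ with $q$ and $N$ fixed. We prove that $d=O(\delta)$ whenever $\delta\ge nq^{-\sqrt m/2}$, and that $d=\Theta(n/\log n)$ at every rate strictly between $0$ and $1$. We also prove that any intersection of $n^{o(1)}$ BCH codes with a common root of unity is asymptotically bad at these lengths, even when $N=n^{o(1)}$. This extends the theorem of Lin and Weldon on narrow-sense primitive codes. The codewords of low weight are obtained from split linearized trinomials and a local lemma for subspaces.
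\end{abstract}

\begin{IEEEkeywords}
BCH code, constacyclic code, minimum distance, negacyclic code.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

Let $q$ be a prime power and let $n\ge2$ be coprime to $q$. A linear code of length $n$, dimension $k\ge 1$ and minimum distance $d$ is called an $[n,k,d]$ code. Its \emph{rate} is $k/n$. A sequence of codes with $n\to\infty$ is \emph{asymptotically bad} if $\min\{k/n,d/n\}\to0$.

Let $\gamma\in\gf(q)^*$ have order $r$. The ideals of $\gf(q)[x]/(x^n-\gamma)$ are called \emph{constacyclic codes}. They are \emph{cyclic} for $\gamma=1$ and \emph{negacyclic} for $\gamma=-1$. Fix any primitive $rn$-th root of unity $\beta$ with $\beta^n=\gamma$. The roots of $x^n-\gamma$ are the powers $\beta^z$ with $z\equiv1\pmod r$. Given integers $b$ and $2\le\delta\le n$, the \emph{BCH code} $\C_{(q,n,\delta,b)}$ consists of the words $c(x)$ that vanish at
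\begin{equation}\label{eq-run}
\beta^{1+rb},\ \beta^{1+r(b+1)},\ \ldots,\ \beta^{1+r(b+\delta-2)}.
\end{equation}
We call $\delta$ the \emph{designed distance} and $b$ the \emph{offset}. A cyclic BCH code is \emph{narrow-sense} if $b=0$, \emph{primitive} if $n=q^m-1$, and \emph{antiprimitive} if $n=q^m+1$. The BCH bound gives $d\ge\delta$ \cite{KS90,MS77}. How far $d$ can be from $\delta$ is a basic open question about these codes \cite{Charpin98}.

For narrow-sense primitive codes, the subspaces of $\gf(q^m)$ supply codewords, and they show that $d=O(\delta)$ \cite[Ch.~9]{MS77}. Lin and Weldon \cite{LW67} proved that these codes are asymptotically bad, and Berlekamp \cite{Berlekamp72} showed that the binary ones have distance of order $n/\log n$ at a fixed rate. Kasami \cite{Kasami69} extended the badness to affine-invariant codes. The familiar statement that long BCH codes are bad refers either to these codes or to the designed distance. For the true distance and arbitrary lengths it is open. Indeed, if $q$ generates the squares modulo a prime $n$, then the BCH code with $\delta=2$ and $b=0$ is a quadratic residue code.

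Recent work has found the exact minimum distance of many special families; see, for instance, \cite{CCDL26,XCCL26,XWLC25,Zheng26,ZSWH21}. It has also shown that $d$ can exceed the best BCH bound by an unbounded additive amount \cite{ZYZYX26}. Wang, Sun and Ding \cite{WSD22} studied the negacyclic BCH codes of length $(q^m-1)/2$ and $(q^m+1)/2$. Their computations suggested that the BCH-type lower bounds are usually attained, and they asked for the true minimum distances.

The subspace argument does not apply to length $(q^m+1)/2$, to antiprimitive codes, or to primitive codes with a general offset. For such codes at a fixed rate, we know of no earlier upper bound, valid for all $m$, that is better than linear in $n$. The lower bound has order $n/\log n$.

This paper closes that gap. We show that the BCH bound is correct up to a constant factor whenever $\delta\ge nq^{-\sqrt m/2}$. This holds for every offset, every constant $\gamma$, and all lengths $(q^m\pm1)/N$ with $N$ fixed, as well as for lengths such as $(q^{3m}-1)/(q^m-1)$. Table~\ref{table1} compares the result with what follows from the sphere-packing bound. We then prove asymptotic badness for a much larger class of constacyclic codes. All the results concern orders of magnitude, and we do not determine $d$ exactly.

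\begin{table}[h]
\caption{Upper bounds on $d/\delta$ for BCH codes of length $n=(q^m\pm1)/N$, with $q$ and $N$ fixed.}\label{table1}
\begin{center}
\begin{tabular}{lcc}\hline
range & sphere-packing bound & this paper\\\hline
$\delta\le n^{1-\varepsilon}$ & $O(1)$ & $O(1)$\\
$\delta\ge nq^{-\sqrt m/2}$ & $O(\log n)$ & $O(1)$\\
fixed rate & $O(\log n)$ & $O(1)$\\
all $\delta$ & $O(\log n)$ & $O(\sqrt{\log n})$\\\hline
\end{tabular}
\end{center}
\end{table}

Our codewords are products of two functions. One is the indicator of a coset of a subspace, as in the classical argument. The other is a multiplier that makes the product satisfy the parity checks. Each Frobenius conjugate of the run \eqref{eq-run} constrains only a few $q$-adic digits of the exponents of the multiplier. We meet all these constraints together by the quantum Lov\'asz local lemma of Ambainis, Kempe and Sattath \cite{AKS12}, whose proof works over any field. With an arbitrary subspace, this loses a logarithmic factor. The loss disappears when the subspace is defined by a linearized trinomial that splits completely.

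Section~\ref{sec-prelim} collects the preliminaries, and Section~\ref{sec-words} constructs the codewords. Section~\ref{sec-bch} treats BCH codes. Section~\ref{sec-runs} treats codes with several runs of zeros. Section~\ref{sec-final} summarizes the results and states what remains open.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

All codes are assumed to be nonzero. The following notation is used throughout.
\begin{itemize}
\item $\T=\mathbb{R}/\Z$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. We write $\meas$ for Lebesgue measure on $\T$.
\item For $B\subseteq\T^\tau$, the set $B^{\eta}$ consists of the points that differ from some point of $B$ by at most $\eta$ in every coordinate.
\item $\Gamma=\{z/(rn): z\equiv 1 \pmod r\}\subset\T$. This is a set of $n$ equally spaced points, and multiplication by $q$ permutes it.
\item The \emph{zero set} $Z\subseteq\Gamma$ of a constacyclic code consists of the points $z/(rn)$ for which $\beta^z$ is a root of the generator polynomial. Thus $k=n-|Z|$.
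\item $Z$ is \emph{generated} by $A\subseteq\T$ if $Z=\{\theta\in\Gamma: q^i\theta\in A \text{ for some } i\ge0\}$. The zero set of $\C_{(q,n,\delta,b)}$ is generated by a closed arc of length $(\delta-2)/n$.
\item An \emph{interval of level $g$} is a set $[aq^{-g},(a+1)q^{-g})\subseteq\T$ with $a\in\Z$.
\end{itemize}
If $A$ is a union of intervals of level $g\le\log_qn$, then
\begin{equation}\label{eq-grid}
|A\cap\Gamma|\le 2n\,\meas(A).
\end{equation}

\subsection{The lengths considered}

Let $m$ and $s$ be positive integers, and let $H\ge1$. We say that $n$ has \emph{type $(s,H)$}, with respect to $m$, if
\[
q^{sm}\equiv1\pmod{rn}\qquad\text{and}\qquad \|q^{am}/n\|\le Hq^{-m}\quad(0\le a<s).
\]
In that case
\begin{equation}\label{eq-size}
q^m/H\le n<q^{sm},
\end{equation}
and
\begin{equation}\label{eq-small}
\|q^v/n\|\le Hq^{-u}\qquad\text{if } v\ge 0,\ v\equiv-u\pmod m \text{ and } 1\le u\le m.
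\end{equation}
Every length has type $(1,q^m/n)$ with respect to $m=\ord_{rn}(q)$. The usual lengths of BCH codes have a type that does not depend on $m$.

\begin{lemma}\label{lem-type}
Let $P\in\Z[x]$ be a monic nonconstant divisor of $x^{s_0}-1$. There is a constant $c_P$ such that every length $n=P(q^m)/N$, with $N$ a positive integer, has type $(rs_0,c_PN)$.
\end{lemma}

\begin{proof}
Put $Q=q^m$. Then $n$ divides $Q^{s_0}-1$, and $r$ divides $1+Q^{s_0}+\cdots+Q^{(r-1)s_0}$. Hence $Q^{rs_0}\equiv1\pmod{rn}$.

Let $R_a$ be the remainder of $x^a$ modulo $P$. Only finitely many remainders occur, so $|R_a(Q)|=O_P(Q^{\deg P-1})$. Moreover, $P(Q)\ge(Q/2)^{\deg P}$. Therefore $\|Q^a/n\|\le N|R_a(Q)|/P(Q)=O_P(N/Q)$.
\end{proof}

The choices $P=x-1$ and $P=x+1$ give the lengths $(q^m\pm1)/N$. From now on, $n$ has type $(s,H)$ with respect to $m$. We put $F=\gf(q^{sm})$ and $M=q^{sm}-1$. We write $\tr$ for the trace from $F$ to $\gf(q)$, and $U$ for the group of $n$-th roots of unity in $F$. Note that $\beta\in F$.

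\subsection{Some basic results}

Each element of \eqref{eq-run} has degree at most $sm$ over $\gf(q)$. Together with the BCH bound and the Singleton bound, this gives the following.

\begin{lemma}\label{lem-basic}
The code $\C_{(q,n,\delta,b)}$ satisfies $n-k\le sm(\delta-1)$ and $\delta\le d\le sm\delta$.
\end{lemma}

A function $f:F^*\to F$ has a unique expansion $f(x)=\sum_{a\in\Z_M}f_ax^a$. We call $a$ an \emph{exponent} of $f$ if $f_a\neq0$. Define
\[
\phi(a)=\frac{1-ra}{rn}\in\Gamma.
\]
This depends only on $a$ modulo $n$, and it gives a bijection from $\Z_n$ to $\Gamma$.

\begin{lemma}\label{lem-function}
Let $\C$ be a constacyclic code with zero set $Z$ and minimum distance $d$. Suppose that $\phi(a)\notin Z$ for every exponent $a$ of $f$. If $y\in F^*$ and $f(y)\ne0$, then
\[
d\le|\{\zeta\in U: f(y\zeta)\ne0\}|.
\]
\end{lemma}

\begin{proof}
Let $c(x)=\sum_{l=0}^{n-1}\beta^{-l}f(y\beta^{rl})x^l$, which is a nonzero polynomial. For $z\equiv1\pmod r$ we have
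\[
c(\beta^z)=\sum_af_ay^a\sum_{l=0}^{n-1}\beta^{(ra+z-1)l}.
\]
The inner sum vanishes unless $z/(rn)=\phi(a)$. So the generator polynomial of $\C$ divides $c(x)$ in $F[x]$. Expand the coefficients of $c(x)$ in a basis of $F$ over $\gf(q)$. Every component is a codeword supported inside the support of $c(x)$, and some component is nonzero.
\end{proof}

\subsection{A local lemma for subspaces}

Let $X_v$, for $v\in\Z_{sm}$, be indeterminates. A monomial is \emph{reduced} if its degree in each variable is less than $q$. For $S\subseteq\Z_{sm}$, let $\cH_S$ be the $F$-span of the reduced monomials in the variables $X_v$ with $v\in S$. Put $\cH=\cH_{\Z_{sm}}$, so that $\cH=\cH_S\otimes\cH_{S^c}$.

A polynomial \emph{represents} the function on $F$ obtained by the substitution $X_v=x^{q^v}$. Every function $F\to F$ is represented by exactly one element of $\cH$. The \emph{value} of a monomial $\prod_vX_v^{a_v}$ is $\sum_va_vq^v\in\Z_M$.

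The next lemma is the local lemma of \cite{AKS12}. We include the proof because we need it over a finite field.

\begin{lemma}\label{lem-lll}
Let $\cI$ be a finite set. For $i\in\cI$, let $S_i\subseteq\Z_{sm}$ be nonempty, and let $W_i'$ be a subspace of $\cH_{S_i}$ of codimension at most $p\dim\cH_{S_i}$. Put $W_i=W_i'\otimes\cH_{S_i^c}$. Suppose that each $S_i$ meets $S_{i'}$ for at most $D$ indices $i'$, and that $4pD\le1$. Then
\[
\dim\bigcap_{i\in\cI}W_i\ge\exp(-4p|\cI|)\,q^{sm}.
\]
\end{lemma}

\begin{proof}
For $J\subseteq\cI$, put $W_J=\bigcap_{i\in J}W_i$, with $W_\emptyset=\cH$. We show by induction on $|J|$ that
\[
\dim(W_J\cap W_i)\ge(1-2p)\dim W_J\qquad(i\notin J).
\]
Let $J'=\{i'\in J:S_{i'}\cap S_i=\emptyset\}$. Then $W_{J'}=\cH_{S_i}\otimes W''$ for a subspace $W''$ of $\cH_{S_i^c}$. Hence
\[
\dim\frac{W_J}{W_J\cap W_i}\le\dim\frac{W_{J'}}{W_{J'}\cap W_i}\le p\dim W_{J'}.
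\]
Add the elements of $J\setminus J'$ to $J'$ one at a time. The induction hypothesis gives
\[
\dim W_J\ge(1-2p)^D\dim W_{J'}\ge\tfrac12\dim W_{J'},
\]
and the claim follows. Finally, $1-2p\ge\exp(-4p)$ because $p\le1/4$.
\end{proof}

\section{Codewords supported on cosets of subspaces}\label{sec-words}

In this section we prove a general upper bound on the minimum distance. We first show that a certain linearized trinomial splits in $\gf(q^m)$ for every large $m$, whatever the divisors of $m$ are. The Galois theory of such trinomials was developed by Abhyankar \cite{Abhyankar94}. We need only the constant field and the genus of one splitting field.

\begin{lemma}\label{lem-trinomial}
Let $j\ge3$ and $m\ge4j^2$. There are $\alpha\in\gf(q^m)\setminus\{-1\}$ and a $j$-dimensional $\gf(q)$-subspace $\Lambda$ of $\gf(q^m)$ such that
\begin{equation}\label{eq-trinomial}
(1+\alpha)\lambda=\lambda^{q^j}+\alpha\lambda^{q^{j-1}}\qquad\text{for all }\lambda\in\Lambda.
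\end{equation}
\end{lemma}

\begin{proof}
Let $\xi$ be an indeterminate, and let $\Omega$ be the splitting field over $\gf(q)(\xi)$ of
\[
P_\xi(Y)=(Y^{q^j}-Y)+\xi(Y^{q^{j-1}}-Y).
\]
The derivative of $P_\xi$ is $-(1+\xi)$. So its roots form a $j$-dimensional space over $\gf(q)$, and this space contains $1$.

We claim that the full constant field of $\Omega$ is $\gf(q)$. By Hensel's lemma, $P_\xi$ splits over $\gf(q^j)((\xi))$. Hence the constant field lies in $\gf(q^j)$.

Next put $\pi=1/\xi$. Hensel's lemma, applied to $\pi P_\xi$, shows that the roots of nonnegative valuation are $q^{j-1}$ in number and lie in $\gf(q^{j-1})((\pi))$. They form a hyperplane of the root space. Any other root has a valuation $\nu<0$, and $1+q^j\nu=q^{j-1}\nu$. Thus $\nu=-1/(q^j-q^{j-1})$. The degree of such a root over $\gf(q^{j-1})((\pi))$ is at most $q^j-q^{j-1}$. It therefore generates a totally ramified extension, and this extension contains all the roots. Hence the constant field also lies in $\gf(q^{j-1})$, which proves the claim.

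To bound the genus we use Castelnuovo's inequality \cite[Theorem 3.11.3]{Stichtenoth09}. It says that the compositum of two subfields of genera $g',g''$ and indices $n',n''$ has genus at most $n'g'+n''g''+(n'-1)(n''-1)$.

Let $1,y_2,\ldots,y_j$ be a basis of the root space. A root in $\gf(q^{j-1})$ also lies in $\gf(q^j)$, and hence in $\gf(q)$. So $y_i\notin\gf(q^{j-1})$, and the equation $P_\xi(y_i)=0$ gives $\xi\in\gf(q)(y_i)$. Let $g_i$ be the genus of $\Omega_i=\gf(q)(y_2,\ldots,y_i)$. For $i\ge3$, the subfields $\Omega_{i-1}$ and $\gf(q)(y_i)$ have indices at most $q^j$ and $q^{j(i-2)}$ in $\Omega_i$. Therefore $g_2=0$ and $g_i\le q^jg_{i-1}+q^{j(i-1)}$. It follows that $\Omega=\Omega_j$ has genus at most $jq^{j(j-1)}\le q^{j^2}$.

By the Hasse--Weil bound \cite[Theorem 5.2.3]{Stichtenoth09}, the field $\Omega\cdot\gf(q^m)$ has at least
\[
q^m-2q^{j^2+m/2}>2q^{j^2}
\]
places of degree one. At most $2q^{j^2}$ places lie over $\xi=-1$ or $\xi=\infty$. Choose any other place of degree one, and let $\alpha$ be the value of $\xi$ there. All roots of $P_\xi$ are integral at this place. Reducing them shows that $P_\alpha$ splits over $\gf(q^m)$. It is separable, so its root space $\Lambda$ has dimension $j$.
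\end{proof}

Let $\Lambda$ be any $j$-dimensional $\gf(q)$-subspace of $\gf(q^m)$. The \emph{cell} of $y\in F$ is the coset
\[
V(y)=\{x\in F:\tr(\lambda x)=\tr(\lambda y)\text{ for all }\lambda\in\Lambda\}.
\]
Given linear forms $\ell_1,\ldots,\ell_j$ and $\be\in\{0,\ldots,q-1\}^j$, we write $\ell^{\be}=\prod_u\ell_u^{e_u}$. The next lemma gives a separate representation of the indicator of a cell for each shift $i$.

\begin{lemma}\label{lem-forms}
For every integer $i$ there are linear forms $\ell_1,\ldots,\ell_j$ in the variables $X_v$ with the following properties.
\begin{enumerate}
\item The indicator of any cell is represented by an $F$-linear combination of the products $\ell^{\be}$.
\item If $v\equiv-i-u\pmod m$ with $1\le u\le j$, then $X_v$ occurs only in $\ell_u$.
\item Suppose that $\Lambda$ is as in Lemma~\ref{lem-trinomial}. If $v\equiv-i-j-u\pmod m$ with $1\le u<j$, then $X_v$ occurs in no form other than $\ell_u$ and $\ell_{u+1}$.
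\end{enumerate}
\end{lemma}

\begin{proof}
The form $\sum_v\lambda^{q^v}X_v$ represents $\tr(\lambda x)$. Let $\mathcal{L}$ be the $F$-span of these forms for $\lambda\in\Lambda$. In an element of $\mathcal{L}$, the coefficient of $X_v$ depends only on $v$ modulo $m$. The Moore determinant of a basis of $\Lambda$ is nonzero. So $\mathcal{L}$ has a basis $\ell_1,\ldots,\ell_j$ dual to the coefficients at the $j$ consecutive indices $-i-1,\ldots,-i-j$. This gives 2).

The indicator of a cell is represented by a polynomial in $\ell_1,\ldots,\ell_j$. Since
\[
\Big(\sum_\lambda c_\lambda\tr(\lambda x)\Big)^q=\sum_\lambda c_\lambda^q\tr(\lambda x),
\]
each $\ell_u^q$ represents the same function as an element of $\mathcal{L}$. Replacing $\ell_u^q$ by that element lowers the degree of a monomial in $\ell_1,\ldots,\ell_j$. Repeating this gives 1).

Finally, raise \eqref{eq-trinomial} to the power $q^v$. We see that, on $\mathcal{L}$, the coefficient of $X_v$ is a fixed linear combination of the coefficients of $X_{v+j}$ and $X_{v+j-1}$. Thus 3) follows from 2).
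\end{proof}

\begin{lemma}\label{lem-cells}
Let $q^{3j}\le n$. For all but at most $n^{-1/3}q^{sm}$ elements $y\in F$, we have
\[
|\{\zeta\in U:y\zeta\in V(y)\}|\le3nq^{-j}.
\]
\end{lemma}

\begin{proof}
Choose $y\in F$ uniformly at random. For $\zeta\ne1$, the event $y\zeta\in V(y)$ says that $y$ is orthogonal to $(\zeta-1)\Lambda$ under the trace form. It has probability $q^{-j}$. The count in the lemma therefore has mean $1+(n-1)q^{-j}\le2nq^{-j}$.

The events for $\zeta,\zeta'\neq1$ have covariance
\[
q^{-2j}\big(|(\zeta-1)\Lambda\cap(\zeta'-1)\Lambda|-1\big).
\]
For fixed $\zeta$ and nonzero $\lambda,\lambda'\in\Lambda$, the equation $(\zeta-1)\lambda=(\zeta'-1)\lambda'$ determines $\zeta'$. So the sum of the covariances over $\zeta'$ is at most $1$, and the count has variance at most $n$. By Chebyshev's inequality, the count exceeds $3nq^{-j}$ with probability at most $q^{2j}/n\le n^{-1/3}$.
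\end{proof}

Now let $h$ and $j$ be positive integers. We work in one of two settings.
\begin{itemize}
\item[(I)] $h\le m$ and $j\le m$. The subspace $\Lambda$ is arbitrary, $T=\{0\}$ and $\rho=j$.
\item[(II)] $h<j$, $j\ge3$ and $4j^2\le m$. The subspace $\Lambda$ is as in Lemma~\ref{lem-trinomial}, $T=\{0,j\}$ and $\rho=h+1$.
\end{itemize}
In both settings, put $\tau=|T|$ and
\begin{equation}\label{eq-eta}
\eta=sH(h+4)q^{-h},\qquad \Psi(\theta)=(q^t\theta)_{t\in T}\in\T^\tau.
\end{equation}
For an integer $i$, put
\[
S_i=\{v\in\Z_{sm}: v\equiv-i-t-u\pmod m\text{ for some }t\in T,\ 1\le u\le h\}.
\]
This is a disjoint union of $\tau s$ blocks of $h$ cyclically consecutive indices.

\begin{proposition}\label{prop-main}
Let $n>64$ and $q^{3j}\le n$. Let $\C$ be a constacyclic code with zero set $Z$. Suppose that $\cI\subseteq\{0,\ldots,sm-1\}$, $B\subseteq\T^\tau$ and the numbers $\mu,D$ satisfy the following conditions.
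\begin{enumerate}
\item For every $\theta\in Z$ there is an $i\in\cI$ with $\Psi(q^i\theta)\in B$.
\item At most $\mu n$ points $\theta\in\Gamma$ satisfy $\Psi(\theta)\in B^{2\eta}$.
\item For each $i\in\cI$, at most $D$ indices $i'\in\cI$ satisfy $S_i\cap S_{i'}\ne\emptyset$.
\item The number $p=2\cdot4^{\tau s}q^\rho\mu$ satisfies $4pD\le1$ and $24p|\cI|\le\ln n$.
\end{enumerate}
Then $\C$ has minimum distance $d\le3nq^{-j}$.
\end{proposition}

\begin{proof}
In the first three steps we fix $i\in\cI$ and take the forms $\ell_u$ that Lemma~\ref{lem-forms} gives for this $i$. Put $\Phi_i(a)=\Psi(q^i\phi(a))$. Then
\begin{equation}\label{eq-shift}
\Phi_i(a+a')-\Phi_i(a)=-(q^{i+t}a'/n)_{t\in T}.
\end{equation}

Call a monomial \emph{inner} if all its variables have indices in $S_i$, and \emph{outer} if none does. Call it \emph{admissible} if its degree in $X_v$ is at most $(q-1)(u+2)$ whenever $v\equiv-i-t-u\pmod m$ with $t\in T$ and $1\le u\le m$.

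Such a variable $X_v$ occurs in at most $u+1$ of the forms. This follows from Lemma~\ref{lem-forms} for $u<j$, and it is trivial for $u\ge j$. Write $\ell_u=\ell_u'+\ell_u''$, with $\ell_u'$ inner and $\ell_u''$ outer. If $g'\in\cH_{S_i}$ and $g''\in\cH_{S_i^c}$, then all monomials of $g'(\ell')^{\be}$ and of $g''(\ell'')^{\be}$ are admissible. By Lemma~\ref{lem-forms}, at most $\rho$ of the forms $\ell_u'$ are nonzero.

\noindent{\bf Step 1: Outer monomials have little effect.}
Let $a''$ be the value of an admissible outer monomial, and let $t\in T$. Each variable of the monomial has an index congruent to $-i-t-u$ modulo $m$, with $h<u\le m$. There are $s$ indices for each $u$. By \eqref{eq-small},
\begin{equation}\label{eq-outer}
\|q^{i+t}a''/n\|\le sH\sum_{u>h}(q-1)(u+2)q^{-u}\le\eta.
\end{equation}

\noindent{\bf Step 2: Few inner values are close to $B$.}
Let $E_i\subseteq\Z_M$ be the set of values $a$ of admissible inner monomials such that $\Phi_i(a)\in B^\eta$. We claim that
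\begin{equation}\label{eq-inner}
|E_i|\le2\cdot4^{\tau s}\mu\dim\cH_{S_i}.
\end{equation}
A block of $S_i$ that starts at $v_0$ contributes $q^{v_0}w$ to the value, where
\[
0\le w\le\sum_{u=1}^h(q-1)(u+2)q^{h-u}<4q^h.
\]
The reduced monomials in this block contribute $q^{v_0}w$ for all $0\le w<q^h$. So the values of the admissible inner monomials are covered by $4^{\tau s}$ translates of the values of the reduced inner monomials.

Consider the translate by $a_0$. Suppose that a reduced inner monomial has a value $a'$ with $\Phi_i(a_0+a')\in B^\eta$. By \eqref{eq-shift} and \eqref{eq-outer}, its product with any reduced outer monomial has a value $a$ with $\Phi_i(a_0+a)\in B^{2\eta}$.

The values of all reduced monomials are the classes of $0,1,\ldots,M$. They cover each residue modulo $n$ at most $2q^{sm}/n$ times. As $a$ runs through $\Z_n$, the point $q^i\phi(a_0+a)$ runs through $\Gamma$. By condition 2), at most a fraction $2\mu$ of the reduced monomials satisfy $\Phi_i(a_0+a)\in B^{2\eta}$. Hence at most a fraction $2\mu$ of the reduced inner monomials satisfy $\Phi_i(a_0+a')\in B^\eta$. Summing over the translates proves \eqref{eq-inner}.

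\noindent{\bf Step 3: The local constraint.}
Let $W_i'$ consist of those $g'\in\cH_{S_i}$ such that, for every $\be$, the function represented by $g'(\ell')^{\be}$ has no exponent in $E_i$. At most $q^\rho$ of the products $(\ell')^{\be}$ are nonzero. So $W_i'$ is defined by at most $q^\rho|E_i|\le p\dim\cH_{S_i}$ linear equations. Put $W_i=W_i'\otimes\cH_{S_i^c}$.

Let $g\in W_i$, and let $f$ be the product of the function represented by $g$ and the indicator of a cell. By Lemma~\ref{lem-forms} and the binomial theorem, $f$ is represented by a linear combination of products
\[
g'(\ell')^{\be'}\cdot g''(\ell'')^{\be''},\qquad g'\in W_i',\quad g''\in\cH_{S_i^c}.
\]
Every exponent $a'$ of the first factor satisfies $\Phi_i(a')\notin B^\eta$. Every exponent $a''$ of the second factor satisfies \eqref{eq-outer}. By \eqref{eq-shift},
\begin{equation}\label{eq-avoid}
\Phi_i(a)\notin B\qquad\text{for every exponent $a$ of $f$.}
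\end{equation}
This is a statement about the function $f$. It no longer refers to the forms chosen for $i$.

\noindent{\bf Step 4: The codeword.}
By Lemma~\ref{lem-lll} and conditions 3) and 4), the space $W=\bigcap_{i\in\cI}W_i$ satisfies
\[
\dim W\ge n^{-1/6}q^{sm}>2n^{-1/3}q^{sm}.
\]
The exceptional elements of Lemma~\ref{lem-cells}, together with $0$, form a set of size at most $2n^{-1/3}q^{sm}$. The functions represented by $W$ cannot all be supported on this set. So some $g\in W$ is nonzero at a nonexceptional point $y\in F^*$.

Let $f$ be the product of $g$ and the indicator of $V(y)$. Then $f(y)\ne0$, and \eqref{eq-avoid} holds for every $i\in\cI$. By condition 1), no exponent $a$ of $f$ has $\phi(a)\in Z$. Lemmas~\ref{lem-function} and \ref{lem-cells} now give $d\le3nq^{-j}$.
\end{proof}

\section{The minimum distance of BCH codes}\label{sec-bch}

We first use setting (II). There $\mu$ is roughly $q^{-2h}$, while the trinomial keeps $q^\rho$ down to $q^{h+1}$. This is why a bounded $h$ suffices.

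\begin{theorem}\label{thm-constant}
There is a constant $c=c(q,s,H)$ with the following property. Let $n$ have type $(s,H)$ with respect to $m$, and put $L=\log_q(n/\delta)$. Then, for every offset $b$, the minimum distance of $\C_{(q,n,\delta,b)}$ satisfies
\[
\delta\le d\le\begin{cases}
c\,\delta&\text{if }L\le\sqrt m/2,\\
c\,\delta\, m/L&\text{if }L>\sqrt m/2.
\end{cases}
\]
In particular, $d\le2c\sqrt m\,\delta$ for every $\delta$.
\end{theorem}

\begin{proof}
Since $d\le n<q^{sm}$, we may assume that $m$ is large in terms of $q$, $s$ and $H$. By \eqref{eq-size}, we then have $n>64$ and $m\le3\ln n$.

\noindent{\bf Case 1:} $L\le\sqrt m/2$. Let $h$ be the least positive integer such that
\begin{equation}\label{eq-h}
84\cdot16^sq^{h+1}\eta^2\le\frac1{72sh},
\end{equation}
where $\eta$ is given by \eqref{eq-eta}. The left side is $O(h^2q^{-h})$, so $h$ exists. Both $h$ and $\eta$ depend only on $q$, $s$ and $H$, and $\eta<1/5$. Put $j=\lfloor\log_q(\eta n/\delta)\rfloor$. Then
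\[
q^j\delta/n\le\eta\qquad\text{and}\qquad nq^{-j}<q\delta/\eta.
\]
If $j\le h+1$, then $d\le n<q^{h+2}\delta/\eta$, and we are done.

Let $j\ge h+2$. Since $j\le L\le\sqrt m/2$, we are in setting (II), and $q^{3j}\le n$ for large $m$. Let $A$ be the arc of length $(\delta-2)/n$ that generates the zero set. Take
\[
\cI=\{0,\ldots,sm-1\},\qquad B=A\times q^jA.
\]
Condition 1) of Proposition~\ref{prop-main} holds. The arcs $A$ and $q^jA$ have length at most $\eta$. So $B^{2\eta}\subseteq A_1\times A_2$ for two arcs $A_1,A_2$ of length $5\eta$.

The set $\{\theta:q^j\theta\in A_2\}$ consists of $q^j$ equally spaced arcs of length $5\eta q^{-j}$. At most $5\eta q^j+2$ of them meet $A_1$, and each contains at most $5\eta nq^{-j}+1$ points of $\Gamma$. We have $\eta q^j\ge\eta q^h\ge1$ and $\eta nq^{-j}\ge\delta\ge1$. Hence condition 2) holds with $\mu=42\eta^2$.

If $S_i$ meets $S_{i'}$, then $i-i'$ is congruent modulo $m$ to an integer at distance less than $h$ from $0$, $j$ or $-j$. So condition 3) holds with $D=6sh$. The number $p$ is the left side of \eqref{eq-h}. Therefore $4pD\le1$ and $24p|\cI|\le m/3\le\ln n$. Proposition~\ref{prop-main} gives $d\le3nq^{-j}<3q\delta/\eta$.

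\noindent{\bf Case 2:} $L>\sqrt m/2$. This case needs only the sphere-packing bound. Put $t=\lfloor(d-1)/2\rfloor$, and suppose that $t\ge1$. By Lemma~\ref{lem-basic},
\[
(n/t)^t\le\binom nt\le q^{sm\delta}\qquad\text{and}\qquad t\le sm\delta.
\]
For large $m$ we have $sm\le q^{L/2}$, so that $n/t\ge q^{L/2}$. Hence $t\le2sm\delta/L$, which is also true for $t=0$. Since $d\le2t+2$ and $L\le sm$, the bound follows.
\end{proof}

To treat a fixed rate, we need an upper bound on the dimension. The following estimate is of the classical kind used in \cite{Berlekamp72,LW67}. It holds for every length and offset.

\begin{lemma}\label{lem-dimension}
Let $\delta\ge3$ and $g=\lfloor\log_qn\rfloor$. Let $l$ be the least integer with $q^{-l}\le(\delta-2)/(2n)$. If $l\le g$, then the dimension of $\C_{(q,n,\delta,b)}$ satisfies
\[
k\le\frac{6nq^l}{g-l+1}.
\]
\end{lemma}

\begin{proof}
The arc that generates the zero set contains an interval $J$ of level $l$. For $\theta$ uniform in $\T$, let $Y(\theta)$ count the indices $0\le i\le g-l$ with $q^i\theta\in J$. Its mean is $\overline Y=(g-l+1)q^{-l}$.

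Two of these events whose indices differ by $u$ are independent if $u\ge l$. If $0<u<l$, their joint probability is at most $q^{-l-u}$. So the variance of $Y$ is at most $3\overline Y$, and $\meas\{Y=0\}\le3/\overline Y$. The set $\{Y=0\}$ is a union of intervals of level $g$, and it contains $\Gamma\setminus Z$. Now apply \eqref{eq-grid}.
\end{proof}

\begin{theorem}\label{thm-rate}
Fix $q$, $s$, $H$ and $\varepsilon>0$. There are constants $c_1,c_2>0$ such that every BCH code $\C_{(q,n,\delta,b)}$ with length of type $(s,H)$ and rate between $\varepsilon$ and $1-\varepsilon$ satisfies
\[
c_1\frac n{\ln n}\le d\le c_2\frac n{\ln n}.
\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large. By \eqref{eq-size}, $m=\Theta(\ln n)$. Lemma~\ref{lem-basic} gives $d\ge\delta\ge\varepsilon n/(sm)$, which is the lower bound.

It also follows that $\log_q(n/\delta)=O(\ln m)$. So $l\le g/2$ in Lemma~\ref{lem-dimension}. Since $q^l<2qn/(\delta-2)$, that lemma gives
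\[
\varepsilon\le\frac kn\le\frac{24qn}{(\delta-2)g}.
\]
Thus $\delta=O(n/\ln n)$. The first case of Theorem~\ref{thm-constant} applies and gives $d=O(\delta)$.
\end{proof}

\begin{example}\label{ex-families}
Fix $q$. Theorems~\ref{thm-constant} and \ref{thm-rate} apply, with any offset, to the following codes.
\begin{itemize}
\item Negacyclic BCH codes of length $(q^m-1)/2$ and $(q^m+1)/2$, for odd $q$. These are the two families of \cite{WSD22}. Their lengths have types $(1,3)$ and $(2,2)$.
\item Primitive and antiprimitive BCH codes. Their lengths have types $(1,2)$ and $(2,1)$.
\item Cyclic and constacyclic BCH codes of length $(q^m-1)/(q-1)$, of length $(q^m+1)/(q+1)$ with $m$ odd, and of length $q^{2m}\pm q^m+1$. These are covered by Lemma~\ref{lem-type}.
\end{itemize}
\end{example}

Setting (I) gives a bound with an explicit dependence on $H$. It therefore says something about every length.

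\begin{theorem}\label{thm-log}
There is a constant $c=c(q,s)$ such that every BCH code $\C_{(q,n,\delta,b)}$ with length of type $(s,H)$ satisfies $d\le c\,\delta\log_q(qHn/\delta)$. In particular, every constacyclic BCH code over $\gf(q)$ satisfies
\[
d\le c(q,1)\,\delta\,\big(\ord_{rn}(q)+1-\log_q\delta\big).
\]
\end{theorem}

\begin{proof}
We may assume that $n>64$. Put $L'=\log_q(qHn/\delta)\ge1$. Let $h$ be the least positive integer for which $\eta\le\delta/n$. Then $h=O_s(L')$ and $Hn/\delta\le q^h$.

If $\delta\le n^{2/3}$, then $q^m\le Hn\le(Hn/\delta)^3$, so $m\le3L'$. In this case, and also when $h>m$, the bound $d\le sm\delta$ of Lemma~\ref{lem-basic} suffices. So assume that $\delta>n^{2/3}$ and $h\le m$.

Let $j$ be the largest integer such that
\[
p:=10\cdot4^sq^j\delta/n\le\frac1{48sh}.
\]
Then $nq^{-j}=O_{q,s}(\delta L')$. If $j\le0$, then $d\le n\le nq^{-j}$, and we are done. Otherwise, the inequality $q^j\le n/\delta$ gives $j\le h\le m$ and $q^{3j}\le n$.

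We apply Proposition~\ref{prop-main} in setting (I). Let $\cI=\{0,\ldots,sm-1\}$, and let $B$ be the arc that generates the zero set. We may take $\mu=5\delta/n$ and $D=2sh$. By \eqref{eq-size}, we have $m\le h+\log_qn\le2h\ln n$. So condition 4) holds, and $d\le3nq^{-j}$.

For the last assertion, take $s=1$, $m=\ord_{rn}(q)$ and $H=q^m/n$.
\end{proof}

\section{Constacyclic codes with several runs of zeros}\label{sec-runs}

We say that a constacyclic code has \emph{$\kappa$ runs} if its zero set is generated by a union of $\kappa\ge 1$ closed arcs. An intersection of $\kappa$ BCH codes defined with the same $\beta$ has this property, whatever their offsets and designed distances are.

\begin{theorem}\label{thm-runs}
There is a constant $c=c(q,s)$ such that every $[n,k,d]$ constacyclic code with $\kappa$ runs and length $n\ge16$ of type $(s,H)$ satisfies
\[
\frac dn\le c\,\ln\Big(\frac{2n}k\Big)\,\frac{\ln(\kappa H\ln n)}{\ln n}.
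\]
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $q$ and $s$. Choose $g_0=g_0(s)$ so that $2s(4g+4)\le2^g$ for all $g\ge g_0$. Let $g$ be the least integer with $g\ge g_0$ and $q^g\ge\kappa H\ln n$. Then $g=O_s(\ln(\kappa H\ln n))$. We may assume that $4sg\le\log_qn$, since otherwise the bound follows from $d\le n$.

We use setting (I) with $h=4g$. By \eqref{eq-size} and \eqref{eq-eta}, we have $h\le m\le3\ln n$ and $2\eta\le q^{-2g}$. Let $A$ be the union of $\kappa$ arcs that generates the zero set. Take
\[
\cI=g\Z\cap[0,sm-1],\qquad B=\{\theta:q^t\theta\in A\text{ for some }0\le t<g\}.
\]
Condition 1) of Proposition~\ref{prop-main} holds. The integers $i'\in[0,sm-1]$ with $S_i\cap S_{i'}\neq\emptyset$ lie in at most $2s$ intervals, each containing fewer than $8g$ integers. So we may take $D=16s$.

We now bound $\mu$ in terms of the rate. Let $A_-$ be the union of the intervals of level $g$ contained in $A$. Let $A_+$ be the union of the intervals of level $g$ that come within distance $q^{-g}$ of $A$. Then $A_+\setminus A_-$ consists of at most $6\kappa$ such intervals.

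Define $B_-$ and $B_+$ from $A_-$ and $A_+$ in the way that $B$ was defined from $A$. Both are unions of intervals of level $2g$. Moreover, $B^{2\eta}\subseteq B_+$ and
\[
\meas(B_+)\le\meas(B_-)+6\kappa gq^{-g}\le\meas(B_-)+\frac{6g}{\ln n}.
\]

Put $w=\lfloor(\log_qn)/(2g)\rfloor\ge(\log_qn)/(4g)$. Every $\theta\in\Gamma\setminus Z$ satisfies $q^{2ga}\theta\notin B_-$ for $0\le a<w$. These $w$ conditions depend on disjoint blocks of $q$-adic digits. By \eqref{eq-grid},
\[
k\le2n\big(1-\meas(B_-)\big)^w,
\]
and hence $\meas(B_-)\le\ln(2n/k)/w$. By \eqref{eq-grid} again, condition 2) holds with
\[
\mu=\frac{2\ln(2n/k)}w+\frac{12g}{\ln n}=O_q\Big(\frac{g\ln(2n/k)}{\ln n}\Big).
\]

Let $j$ be the largest integer such that $p=2\cdot4^sq^j\mu\le1/(72s)$. Then $q^{-j}=O_{q,s}(\mu)$. If $j\le0$, then $d\le n\le nq^{-j}$, and we are done. Otherwise $q^j\le1/\mu\le\ln n$, so $j\le g\le m$ and $q^{3j}\le n$. Condition 4) holds because $D=16s$ and $|\cI|\le3s\ln n$. Proposition~\ref{prop-main} gives $d\le3nq^{-j}=O_{q,s}(\mu n)$.
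\end{proof}

Together with Lemma~\ref{lem-type}, this has the following consequence.

\begin{corollary}\label{cor-bad}
Fix $q$. Every sequence of constacyclic codes over $\gf(q)$ of lengths $n=(q^m\pm1)/N\to\infty$, with $N=n^{o(1)}$ and with $n^{o(1)}$ runs, is asymptotically bad. In particular, all cyclic and negacyclic BCH codes of these lengths are asymptotically bad.
\end{corollary}

\begin{remark}
Whether asymptotically good cyclic codes exist is a well-known open problem. Berlekamp and Justesen \cite{BJ74} constructed cyclic codes that beat the order $n/\log n$. Known obstructions use a large automorphism group \cite{Kasami69}, or lengths with only small prime factors \cite{BSS05}. Corollary~\ref{cor-bad} assumes neither. It shows that a good family of length $q^m\pm1$ or $(q^m\pm1)/2$ would need $n^{\Omega(1)}$ runs, for every choice of $\beta$.
\end{remark}

\section{Summary and concluding remarks}\label{sec-final}

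We have proved the following.
\begin{itemize}
\item For constacyclic BCH codes of length $(q^m\pm1)/N$, with $q$ and $N$ fixed and any offset, the BCH bound is correct up to a constant factor when $\delta\ge nq^{-\sqrt m/2}$ (Theorem~\ref{thm-constant}).
\item At every fixed rate, these codes have minimum distance $\Theta(n/\log n)$. This includes both negacyclic families of \cite{WSD22} and the antiprimitive BCH codes (Theorem~\ref{thm-rate} and Example~\ref{ex-families}).
\item Every constacyclic BCH code satisfies $d=O_q\big(\delta(\ord_{rn}(q)+1-\log_q\delta)\big)$ (Theorem~\ref{thm-log}).
\item Constacyclic codes of length $(q^m\pm1)/N$, with $N=n^{o(1)}$ and $n^{o(1)}$ runs, are asymptotically bad (Theorem~\ref{thm-runs} and Corollary~\ref{cor-bad}).
\end{itemize}

These results answer the question of \cite{WSD22} only up to a constant factor, and our constants are far too large to be informative for short codes. Two problems remain. The first is to decide whether $d/(2\delta)$ tends to $1$ at a fixed rate for the negacyclic codes $\C_{(q,(q^m+1)/2,\delta,0)}$, for which the known lower bound is $2\delta-1$. The second concerns the range $\sqrt m/2<\log_q(n/\delta)=o(m)$. There we have only $d/\delta=O(m/\log_q(n/\delta))$, and we do not know whether the ratio is bounded.

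\end{document}
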